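\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\inter}{int}
\newcommand{\Immt}{\Imm_{<3}(\Sph,\R^3)}

\title{A Short Proof of Seidel's Theorem on\\ Triple-Point-Free Immersed Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Seidel assigned a sequence of integers to each immersion of the $2$-sphere in $\R^3$ without triple points. He proved that it is preserved by regular homotopies that avoid triple points, and he determined which sequences occur. We give short proofs of both results. For the first, we show directly that the invariant is locally constant, with no classification of self-tangencies or of their effect on double point curves. By Alexander duality, the double point set of any such immersion splits into two closed halves that are exchanged by conjugation. It therefore has a neighborhood inside which, for every nearby generic immersion, all terms of Seidel's sum vanish. For the second, we realize every value by adding curls to the generating curve of a round sphere.\footnote{Mathematics Subject Classification 57R42; 57M15, 55M05.\newline Keywords: Immersed Spheres, Triple Points, Double Point Tree, Alexander Duality}
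\end{abstract}

\section{Introduction}

Any two immersions of $\Sph$ in $\R^3$ are regularly homotopic \cite{Smale}. One can still ask which self-intersections must occur on the way from one to the other. Max and Banchoff showed that a sphere cannot be turned inside out without a quadruple point \cite{MB}. Their result later became part of the theory of local and finite order invariants of immersed surfaces \cite{Goryunov,Nowik}.

For triple points, Seidel \cite{Seidel} found an invariant $F$ that takes infinitely many values. It is read off from a directed tree formed by the double point curves. M\"ader-Baumdicker and Seidel used it to study the sublevel sets of the Willmore energy and the singularities of the Willmore flow \cite{MBS}. The purpose of this note is to prove the two main theorems of \cite{Seidel} in a simpler way.

We state the theorems in Section~\ref{sec_main} and compare the proofs in Section~\ref{sec_earlier}. Section~\ref{sec_prelim} collects standard facts. The topological part of the argument is Section~\ref{sec_sep}, and the combinatorial part is Section~\ref{sec_tree}, where we also recall the tree. The theorems are proved in Sections~\ref{sec_inv} and~\ref{sec_image}.

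\subsection{Main Results}\label{sec_main}

Let $\Immt$ be the space of smooth immersions $\Sph\to\R^3$ under which no point has three or more preimages. We give it the $C^1$-topology. An element is \emph{generic} if its two sheets are transverse at each double point.

The double point curves of a generic $f\in\Immt$ cut $\Sph$ into a finite set $V_f$ of regions. Each region $v$ has an \emph{indegree} $\deg^-(v)$ and an odd \emph{topological degree} $\delta_f(v)$; see Sections~\ref{sec_prelim} and~\ref{sec_tree}. Write $e_k\in\Z^\Z$ for the sequence with entry $1$ at $k$ and $0$ elsewhere.

\begin{defn}[{\cite[Definition~1.2]{Seidel}}]
For generic $f\in\Immt$, put
\begin{equation}\label{eq_F}
F(f):=\sum_{v\in V_f}\bigl(1-\deg^-(v)\bigr)\,e_{\delta_f(v)}.
\end{equation}
\end{defn}

\begin{theorem}[{\cite[Theorem~1.3 and Proposition~5.1]{Seidel}}]\label{thm_inv}
Formula \eqref{eq_F} has a unique extension to a locally constant map $F:\Immt\to\Z^\Z$. In particular, $F$ is constant along every regular homotopy without triple points.
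\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4 and Lemma~6.3]{Seidel}}]\label{thm_image}
A sequence $h\in\Z^\Z$ is a value of $F$ if and only if it is supported on finitely many odd integers and $\sum_k h_k=1$. Every value is attained by a surface of revolution.
\end{theorem}

Thus $\Immt$ has infinitely many path components. Since an embedded sphere has $F=e_{\pm1}$, an immersion with any other value cannot be deformed to an embedding without creating a triple point.

\subsection{Relation to Earlier Work}\label{sec_earlier}

The only earlier proof of Theorem~\ref{thm_inv} known to us is the one in \cite{Seidel}. It uses the classification of codimension one singularities to reduce to elliptic and hyperbolic self-tangencies. It then lists the ways in which double point curves can close up at a hyperbolic tangency. One configuration is excluded by constructing an immersed projective plane from it and applying Banchoff's triple point theorem \cite{Banchoff}. The remaining ones are translated into moves on trees, and $F$ is checked on each move.

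Our proof uses none of these steps. We fix an arbitrary $f\in\Immt$, whose double point set may be very degenerate, and enclose this set in a suitable subsurface $N$. For a generic $g$ near $f$, every region inside $N$ has indegree one and drops out of \eqref{eq_F}. The regions outside $N$ do not depend on $g$.

The construction of $N$ rests on Proposition~\ref{prop_split}, which says that the double point covering of $f$ is trivial. For generic $f$ this amounts to the known absence of self-conjugate curves \cite{Banchoff}, and at a hyperbolic tangency it is essentially \cite[Lemmas~4.1 and~4.2]{Seidel}. We know of no reference for the general case, but the ingredients are familiar. The double point covering is the basic obstruction to lifting a map to an embedding in one more dimension \cite{Giller,Melikhov,Gorelov}. Relating the topology of an image to objects that change sign under conjugation is the idea behind the image computing spectral sequence \cite{GM,CM}. The absence of torsion that we exploit is the classical reason why the projective plane does not embed in $\R^3$ (cf.\ \cite[Corollary~3.46]{Hatcher}).

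For Theorem~\ref{thm_image}, the necessity of the conditions is proved as in \cite{Seidel}, and the use of surfaces of revolution also comes from there. We replace the two families of examples and their connected sums by a single local move, the insertion of a curl, familiar from plane curves \cite{Whitney}.

\section{Preliminaries}\label{sec_prelim}

Throughout, ``near'' refers to the $C^1$-topology. For an immersion $f:\Sph\to\R^3$, let
\[
\Delta(f):=\{(x,x')\in\Sph\times\Sph \mid x\neq x',\ f(x)=f(x')\},
\]
and let the \emph{double point set} $D(f)\subseteq\Sph$ be the projection of $\Delta(f)$ to the first factor. If $f$ has no triple points, each $x\in D(f)$ has a unique \emph{conjugate} $\tau(x)$ with $(x,\tau(x))\in\Delta(f)$.

\begin{lem}\label{lem_near}
Let $f\in\Immt$. Then $\Delta(f)$ is compact. If $\Omega\subseteq\Sph\times\Sph$ is an open set containing $\Delta(f)$, then every immersion $g$ sufficiently near $f$ has no triple points and satisfies $\Delta(g)\subseteq\Omega$.
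\end{lem}

\begin{proof}
Suppose that $g_n\to f$ and that $(x_n,x_n')\in\Delta(g_n)$ converges to $(x,x')$. Then $f(x)=f(x')$. If $x=x'$, then in a chart the unit vectors $(x_n-x_n')/|x_n-x_n'|$ would accumulate at a vector in the kernel of $df_x$, which is impossible. So $(x,x')\in\Delta(f)$. All three assertions follow by passing to convergent subsequences.
\end{proof}

In particular, $D(f)$ is compact, and the involution $\tau$ is continuous because its graph is compact. Immersions with normal crossings are dense among all immersions \cite[Chapter~III, \S3]{GG}, so the generic elements are dense in the open set $\Immt$.

For $p\notin f(\Sph)$, let $\deg_f(p)$ be the mapping degree of $(f-p)/|f-p|:\Sph\to\Sph$. It is locally constant in $(f,p)$, and it drops by one when $p$ crosses a sheet of $f$ in the direction of the oriented unit normal $\nu$. For $x\notin D(f)$ and small $\eps>0$, set
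\[
\delta_f(x):=\deg_f\bigl(f(x)+\eps\nu(x)\bigr)+\deg_f\bigl(f(x)-\eps\nu(x)\bigr).
\]
This number is odd, and it is constant on each component of $\Sph\setminus D(f)$. The standard embedding has $\delta\equiv1$.

\begin{lem}\label{lem_delta}
Let $f\in\Immt$ and $x\notin D(f)$. Every immersion $g$ sufficiently near $f$ satisfies $x\notin D(g)$ and $\delta_g(x)=\delta_f(x)$.
\end{lem}

\begin{proof}
Take a closed disk $B$ around $x$ that misses $D(f)$. By Lemma~\ref{lem_near}, it also misses $D(g)$. Take a short normal segment $I$ centered at $f(x)$ with $f^{-1}(I)=\{x\}$. By the implicit function theorem, $g^{-1}(I)$ is a single point $y\in B$, at which $g$ crosses the interior of $I$ transversely. Hence $\delta_g(x)=\delta_g(y)$ is the sum of the values of $\deg_g$ at the endpoints of $I$. At these two points $\deg_g=\deg_f$.
\end{proof}

Finally, we use two textbook facts about the \v{C}ech cohomology of a nonempty compact set $X\subseteq\R^3$. The first Chern class is an isomorphism from the group of isomorphism classes of continuous complex line bundles over $X$ onto $\check H^2(X;\Z)$ \cite[\S3.8]{Hirzebruch}. By Alexander duality, $\check H^2(X;\Z)\cong\widetilde H_0(\R^3\setminus X;\Z)$ \cite[Section~VI.8]{Bredon}. The latter group is free abelian, so we obtain the following.

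\begin{lem}\label{lem_bundle}
If $L$ is a complex line bundle over a compact subset of $\R^3$ and $L\otimes L$ is trivial, then $L$ is trivial.\qed
\end{lem}

\section{The Double Point Set of an Arbitrary Immersed Sphere without Triple Points}\label{sec_sep}

In this section $f\in\Immt$ need not be generic.

\begin{prop}\label{prop_split}
The set $D(f)$ is the disjoint union of two compact sets $D_+$ and $D_-$ that are exchanged by $\tau$.
\end{prop}

\begin{proof}
Let $X:=f(\Sph)$. Call a function on a subset of $\Sph$ \emph{odd} if it takes opposite values at conjugate points. We construct a continuous odd function $s:\Sph\to\C\setminus\{0\}$.

A point $y\in X$ has one or two preimages. Choose disjoint open neighborhoods of them, on each of which $f$ is injective. Their union contains $f^{-1}(O)$ for a small open neighborhood $O\subseteq X$ of $y$. The function that equals $1$ on the first neighborhood and $-1$ on the second, if there is one, is odd on $f^{-1}(O)$. So there are an open cover $(O_i)$ of $X$ and continuous odd functions $\sigma_i:f^{-1}(O_i)\to\{\pm1\}$.

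The product $\sigma_i\sigma_j$ takes equal values at conjugate points. Since $f:\Sph\to X$ is a quotient map, $\sigma_i\sigma_j=c_{ij}\circ f$ for a continuous function $c_{ij}:O_i\cap O_j\to\{\pm1\}$. We have $c_{ij}c_{jk}=c_{ik}$ and $c_{ij}^2=1$, so the $c_{ij}$ are the transition functions of a complex line bundle over $X$ with trivial square. By Lemma~\ref{lem_bundle}, this bundle is trivial. That is, there are continuous functions $u_i:O_i\to\C\setminus\{0\}$ with $u_i=c_{ij}u_j$ on $O_i\cap O_j$. The odd functions $\sigma_i\cdot(u_i\circ f)$ then agree on overlaps and define $s$.

As $\Sph$ is simply connected, $s=|s|\exp(\mathrm{i}\theta)$ for a continuous function $\theta:\Sph\to\R$. For $x\in D(f)$, the difference $\theta(x)-\theta(\tau x)$ is an odd multiple of $\pi$. Hence the sets
\[
D_\pm:=\{x\in D(f)\mid \pm(\theta(x)-\theta(\tau x))\geq\pi\}
\]
have the required properties.
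\end{proof}

By a \emph{subsurface} of $\Sph$ we mean a compact $2$-dimensional submanifold with smooth boundary, possibly disconnected. Every compact subset of $\Sph$ has arbitrarily small neighborhoods that are subsurfaces, for instance regular superlevel sets of bump functions.

\begin{lem}\label{lem_N}
There are pairwise disjoint subsurfaces $N_1,\dots,N_n$ and connected open sets $W_1,\dots,W_n$ in $\Sph$, with $n\geq0$, such that $N_i\cap W_i=\emptyset$ for all $i$ and
\[
\Delta(f)\subseteq\bigcup_{i=1}^n \inter N_i\times W_i.
\]
\end{lem}

\begin{proof}
Choose disjoint open neighborhoods $A_\pm$ of $D_\pm$. Let $W_1,\dots,W_n$ be those components of $A_+$ and $A_-$ that meet $D(f)$. They form a disjoint open cover of the compact set $D(f)$, so there are finitely many of them and each $D(f)\cap W_i$ is compact. Thus the sets $K_i:=\tau(D(f)\cap W_i)$ are compact and pairwise disjoint. If $W_i\subseteq A_\pm$, then $K_i\subseteq A_\mp$. Choose pairwise disjoint subsurfaces $N_i$ with $K_i\subseteq\inter N_i$ and $N_i\subseteq A_\mp$, so that $N_i\cap W_i=\emptyset$. If $(x,x')\in\Delta(f)$, then $x'$ lies in some $W_i$, and $x=\tau(x')\in K_i$.
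\end{proof}

\section{The Double Point Tree}\label{sec_tree}

A smooth circle in $\Sph$ bounds two disks. We \emph{direct} the circle by choosing one of them and say that it \emph{points into} the chosen side. It \emph{points away from} a set contained in the interior of the other disk.

Consider a finite system of disjoint directed circles. Its \emph{regions} are the components of the complement. The regions and the circles are the vertices and the edges of a directed tree. The \emph{indegree} $\deg^-(v)$ of a region $v$ is the number of its boundary circles that point into $v$.

\begin{lem}\label{lem_count}
Let $v$ be a region of such a system.
\begin{enumerate}[label=\roman*)]
\item\label{it_cut} If an additional circle, directed either way, cuts $v$ into $v'$ and $v''$, then
\[
\bigl(1-\deg^-(v')\bigr)+\bigl(1-\deg^-(v'')\bigr)=1-\deg^-(v).
\]
\item\label{it_root} If all boundary circles of $v$ point away from one point $q\notin\overline v$, then $\deg^-(v)=1$.
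\end{enumerate}
\end{lem}

\begin{proof}
\ref{it_cut} The new circle points into exactly one of $v'$ and $v''$, so $\deg^-(v')+\deg^-(v'')=\deg^-(v)+1$.

\ref{it_root} The complement of $v$ is a disjoint union of closed disks, one for each boundary circle. Exactly one of these disks contains $q$. Its boundary points into $v$, and every other boundary circle points into its own disk.
\end{proof}

Now let $f\in\Immt$ be generic. Then $D(f)$ is a compact $1$-manifold, whose components are the \emph{double point curves}. They are permuted by $\tau$, and none is its own conjugate by Proposition~\ref{prop_split}. Direct each double point curve $\alpha$ away from its conjugate $\tau(\alpha)$. The resulting directed tree is the \emph{double point tree} of \cite[Section~3]{Seidel}. Its vertex set is $V_f$, and $\delta_f(v)$ is the value of $\delta_f$ on the region $v$. This explains all terms in \eqref{eq_F}.

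\section{Proof of Theorem~\ref{thm_inv}}\label{sec_inv}

\begin{proof}[Proof of Theorem~\ref{thm_inv}]
Fix any $f\in\Immt$. Take $N_i$ and $W_i$ from Lemma~\ref{lem_N} and put $N:=\bigcup_iN_i$. Pick points $q_i\in W_i$, and direct every boundary circle of $N_i$ away from $q_i$. Let $R_1,\dots,R_m$ be the components of $\Sph\setminus N$. They are regions of the directed system $\partial N$, and so they have indegrees. Pick points $x_l\in R_l$, and note that $x_l\notin D(f)$. We claim that every generic $g$ sufficiently near $f$ satisfies
\begin{equation}\label{eq_local}
F(g)=\sum_{l=1}^m\bigl(1-\deg^-(R_l)\bigr)\,e_{\delta_f(x_l)}.
\end{equation}

By Lemmas~\ref{lem_near} and~\ref{lem_delta}, we may assume that $g\in\Immt$, that $\Delta(g)\subseteq\bigcup_i\inter N_i\times W_i$, and that $\delta_g(x_l)=\delta_f(x_l)$ for all $l$. Since the $N_i$ are disjoint, each double point curve $\alpha$ of $g$ lies in a single $\inter N_i$, and its conjugate then lies in $W_i$. The set $W_i$ is connected and misses $\alpha$, so $q_i$ and the conjugate are on the same side of $\alpha$. Hence $\alpha$ points away from $q_i$.

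Add the circles of $\partial N$ to the double point curves of $g$. The function $\delta_g$ is constant on each of the smaller regions, and by Lemma~\ref{lem_count}~\ref{it_cut} the sum \eqref{eq_F} can be taken over these regions without changing its value. Each of them either lies in some $N_i$ or is one of the $R_l$. In the first case, all its boundary circles point away from $q_i\notin N_i$, so it contributes zero by Lemma~\ref{lem_count}~\ref{it_root}. The $R_l$ contribute the right-hand side of \eqref{eq_local}. This proves the claim.

The right-hand side of \eqref{eq_local} does not depend on $g$. So every $f\in\Immt$ has an open neighborhood on whose generic elements \eqref{eq_F} takes a single value. Generic immersions are dense, hence this value is determined by $f$, and we define $F(f)$ to be this value. It agrees with \eqref{eq_F} if $f$ is generic, and it is the same for all immersions in the neighborhood. By density, there is no other locally constant extension. A regular homotopy without triple points is a continuous path in $\Immt$, so $F$ is constant along it.
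\end{proof}

\begin{rem}
The extension in \cite{Seidel} is defined by a small generic perturbation, so it coincides with ours. Formula \eqref{eq_local} computes it without perturbing $f$.
\end{rem}

\section{Proof of Theorem~\ref{thm_image}}\label{sec_image}

We consider spheres of revolution
\[
f(\sin t\cos\varphi,\ \sin t\sin\varphi,\ \cos t)=\bigl(r(t)\cos\varphi,\ r(t)\sin\varphi,\ z(t)\bigr).
\]
We call $f$ \emph{admissible} if its generating curve $\gamma=(r,z):[0,\pi]\to\R^2$ is smooth and regular, equals $(\sin t,\cos t)$ near both ends, has $r>0$ on $(0,\pi)$, and has only transverse double crossings as self-intersections. Such an $f$ is a generic element of $\Immt$, with one pair of conjugate double point curves for each crossing of $\gamma$. The standard embedding is admissible.

\begin{lem}\label{lem_curl}
Let $f$ be admissible, let $k$ be a value of $\delta_f$, and let $k'\in\{k-2,k+2\}$. Then there is an admissible $f'$ with
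\[
F(f')=F(f)+e_{k'}-e_k,
\]
such that the values of $\delta_{f'}$ are those of $\delta_f$ together with $k'$.
\end{lem}

\begin{proof}
Choose $v\in V_f$ with $\delta_f(v)=k$. Take a small round disk $B$ in the half-plane $r>0$ that meets $\gamma$ in a single embedded arc belonging to $v$. The degrees $a$ and $b$ on the two sides of this arc satisfy $a+b=k$ and $a-b=\pm1$. Name them so that $k'=k+2(a-b)$. Inside $B$, insert a curl into the arc, with its loop on the side of degree $a$ (Figure~\ref{fig_curl}). This gives an admissible $f'$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[dotted] (0,0) circle (1.657);
\draw[thick] (-1.435,-0.828)--(1.435,-0.828);
\node at (0,0.3) {$a$};
\node at (0,-1.2) {$b$};
\draw[->] (2.2,0)--(3.2,0);
\begin{scope}[shift={(5.4,0)}]
\draw[dotted] (0,0) circle (1.657);
\draw[thick] plot[domain=-1.3:1.3,samples=80,smooth] ({1.6*(\x*\x*\x-\x)},{1.2*(1-\x*\x)});
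\node at (0,0.72) {\scriptsize $2a-b$};
\node at (-1.1,0.1) {$a$};
\node at (1.1,0.1) {$a$};
\node at (0,-1.0) {$b$};
\end{scope}
\end{tikzpicture}
\caption{A curl in the generating curve, with the degrees of the complementary regions.}\label{fig_curl}
\end{figure}

The linear homotopy from $f$ to $f'$ moves points only within the solid torus swept out by $B$, so degrees outside this torus do not change. Three of the quadrants at the new crossing thus have degrees $a$, $b$, $a$. The fourth is the inside of the loop and is opposite to the quadrant of degree $b$. Since the degree drops by one across each sheet in the normal direction, the two pairs of opposite quadrants have equal sums. So the inside of the loop has degree $2a-b$.

The two new double point curves cut $v$ into an annulus $w$, which corresponds to the loop, and two regions $v'$ and $v''$. We have $\delta_{f'}(w)=a+(2a-b)=k'$ and $\delta_{f'}(v')=\delta_{f'}(v'')=k$. The new curves are conjugate to each other, so both point out of $w$. Therefore
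\[
\deg^-(w)=0,\qquad \deg^-(v')+\deg^-(v'')=\deg^-(v)+2.
\]
The old curves keep their directions, and all other regions keep their indegree and their value of $\delta$. In \eqref{eq_F}, the term $(1-\deg^-(v))\,e_k$ is thus replaced by $e_{k'}-\deg^-(v)\,e_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_image}]
By Theorem~\ref{thm_inv}, every value of $F$ is attained at a generic $f$. The sum \eqref{eq_F} is finite and involves only odd indices. Its entries add up to the number of vertices minus the number of edges of a tree, which is $1$.

Conversely, let $h$ satisfy these conditions. Choose a finite set $J$ of consecutive odd integers that contains $1$ and the support of $h$. Starting from the standard embedding, apply Lemma~\ref{lem_curl} repeatedly to obtain an admissible $f_0$ for which the set of values of $\delta_{f_0}$ is exactly $J$. Then $h-F(f_0)$ is supported in $J$ and its entries add up to $0$. Hence it is a finite sum of vectors $e_{k'}-e_k$ with $k,k'\in J$ and $|k-k'|=2$. By Lemma~\ref{lem_curl}, these vectors can be added to $F$ one at a time, while the set of values of $\delta$ remains $J$. The result is a sphere of revolution with $F=h$.
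\end{proof}

\begin{thebibliography}{99}

\bibitem{Banchoff} T.~F. Banchoff, \emph{Triple points and surgery of immersed surfaces}, Proc. Amer. Math. Soc. \textbf{46} (1974), 407--413.

\bibitem{Bredon} G.~E. Bredon, \emph{Topology and Geometry}, Graduate Texts in Mathematics 139, Springer, 1993.

\bibitem{CM} J.~L. Cisneros-Molina and D.~Mond, \emph{Multiple points of a simplicial map and image-computing spectral sequences}, arXiv:1911.11095.

\bibitem{Giller} C.~A. Giller, \emph{Towards a classical knot theory for surfaces in $\R^4$}, Illinois J. Math. \textbf{26} (1982), 591--631.

\bibitem{GG} M.~Golubitsky and V.~Guillemin, \emph{Stable Mappings and Their Singularities}, Graduate Texts in Mathematics 14, Springer, 1973.

\bibitem{Gorelov} A.~Gorelov, \emph{Lifting maps between graphs to embeddings}, arXiv:2404.12287.

\bibitem{Goryunov} V.~V. Goryunov, \emph{Local invariants of mappings of surfaces into three-space}, in: The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, 1997, 223--255.

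\bibitem{GM} V.~V. Goryunov and D.~Mond, \emph{Vanishing cohomology of singularities of mappings}, Compositio Math. \textbf{89} (1993), 45--80.

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hirzebruch} F.~Hirzebruch, \emph{Topological Methods in Algebraic Geometry}, 3rd ed., Springer, 1966.

\bibitem{MBS} E.~M\"ader-Baumdicker and J.~Seidel, \emph{The Willmore energy landscape of spheres and avoidable singularities of the Willmore flow}, arXiv:2506.23359.

\bibitem{MB} N.~Max and T.~Banchoff, \emph{Every sphere eversion has a quadruple point}, in: Contributions to Analysis and Geometry, Johns Hopkins University Press, 1981, 191--209.

\bibitem{Melikhov} S.~A. Melikhov, \emph{Lifting generic maps to embeddings. The double point obstruction}, arXiv:1711.03518.

\bibitem{Nowik} T.~Nowik, \emph{Higher-order invariants of immersions of surfaces into $3$-space}, Pacific J. Math. \textbf{223} (2006), 333--347.

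\bibitem{Seidel} J.~Seidel, \emph{An invariant for triple-point-free immersed spheres}, arXiv:2506.21130.

\bibitem{Smale} S.~Smale, \emph{A classification of immersions of the two-sphere}, Trans. Amer. Math. Soc. \textbf{90} (1959), 281--290.

\bibitem{Whitney} H.~Whitney, \emph{On regular closed curves in the plane}, Compositio Math. \textbf{4} (1937), 276--284.

\end{thebibliography}

\end{document}
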